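\documentclass[a4paper,11pt,notitlepage]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]

\newcommand{\fix}{\mathrm{fix}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ts}{\mathsf{s}}
\newcommand{\tf}{\mathsf{f}}
\newcommand{\thi}{\mathsf{h}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Derangements among the linear extensions of a partial order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the largest possible proportion of derangements among the linear extensions of a naturally labelled poset on $n$ elements. With exactly one exception for each even $n\geq 4$, the proportion is at most the classical value $D_n/n!$. Thus, apart from these exceptions, being a derangement is negatively correlated with every prescribed set of non-inversions. For every such poset, the number of derangements is at most the nearest integer to $1/\re$ times the number of linear extensions. The proof starts from an identity for fixed point $\lambda$-coloured linear extensions. The identity also shows that prescribed non-inversions never decrease a factorial moment of the number of fixed points, and that prescribed inversions never increase one.
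\end{abstract}

A \emph{derangement} is a permutation $\pi$ such that $\pi_i\neq i$ for all $i$. The number of derangements of $n$ elements is
\[
D_n=n!\sum_{k=0}^n\frac{(-1)^k}{k!},
\]
the nearest integer to $n!/\re$. A pair of positions $i<j$ is an \emph{inversion} if $\pi_i>\pi_j$ and a \emph{non-inversion} otherwise. When $j=i+1$, one speaks of a \emph{descent} and an \emph{ascent}. We ask how the chance of being a derangement changes when we are told the outcome of some of these comparisons.

For comparisons between neighbours there is a well developed theory. Gessel and Reutenauer \cite{GR} counted permutations by cycle type and descent set, and Han and Xin \cite{HX} deduced a generating function for the derangements that descend in given blocks. Eriksen, Freij and W\"astlund \cite{EFW} gave a combinatorial proof of this formula. They went on to show that prescribing descents gives a proportion of derangements of at least $D_n/n!$, unless $n$ is odd and all descents are prescribed. They also asked for the number of derangements with ascending blocks, which was found by Steinhardt \cite{Ste}.

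In this article we allow comparisons between arbitrary positions. Prescribing a set of non-inversions amounts to considering the linear extensions of a naturally labelled poset $P$. Write $\LL(P)$ for the set of linear extensions and $\DD(P)$ for the set of derangements among them. Our main result, Theorem~\ref{thm:main}, is that
\[
\frac{|\DD(P)|}{|\LL(P)|}\leq\frac{D_n}{n!}
\]
for all naturally labelled posets on $n$ elements, except for one explicit poset $N_n$ when $n\geq4$ is even. The result can be put without labels. Fix any linear extension of any poset on $n$ elements, and draw a second one uniformly at random. Then the two agree in some position with probability at least $1-1/\re-O(1/(n+1)!)$.

The proofs for blocks rest on generating functions, which we do not have for general posets. Instead we colour the fixed points one position at a time and record what changes at each step (Section~\ref{sc:colour}). This at once gives inequalities for all factorial moments of the number of fixed points, for prescribed inversions as well as non-inversions. In Section~\ref{sc:formula} we obtain a formula for $|\DD(P)|$ with a signed error term, and in Section~\ref{sc:main} we determine the sign of that term. Section~\ref{sc:cons} contains the nearest integer bound and an extension to weighted permutations.

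Finally, in Section~\ref{sc:inv}, we show that prescribed inversions give a proportion of derangements of at least $1/\re-o(1)$, provided that no entry is forced to exceed more than $o(n)$ others. In this direction our result on derangements is only asymptotic, and it does not contain the theorem of \cite{EFW}.

Linear extensions without fixed points were named \emph{poset derangements} by Ayyer, Klee and Schilling \cite{AKS}. For consecutively labelled unions of chains, they give the eigenvalue multiplicities of the promotion Markov chain. Pinsky \cite{Pin} computed the probability that a given pair is inverted in a random derangement, which settles the case of a single comparison. For fixed points in descent classes see also \cite{DW}, and for fixed points of Mallows permutations see \cite{Muk,HMV}. Inequalities for linear extensions are surveyed in \cite{CPsurvey}.

\section{Definitions and examples}

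We write $[i,j]$ for the set of integers from $i$ to $j$, and $[n]=[1,n]$. A permutation of $[n]$ is a word $w=w_1\ldots w_n$, whose entries we call \emph{letters}. Its number of fixed points is $\fix(w)$.

Let $P$ be a poset on $[n]$ with strict order $\prec$. If $x\prec y$, we say that $x$ is \emph{below} $y$ and that $y$ is \emph{above} $x$. The words \emph{smaller} and \emph{larger} always refer to the order of the integers. We write $x\parallel y$ if $x$ and $y$ are incomparable. The set $\LL(P)$ consists of the permutations in which $x$ precedes $y$ whenever $x\prec y$, and $\DD(P)$ is the set of derangements in $\LL(P)$.

\begin{definition}
The poset $P$ is \emph{natural} if $x\prec y$ implies $x<y$. It is \emph{reversed} if $x\prec y$ implies $x>y$.
\end{definition}

The permutation $\pi=w^{-1}$ has the same fixed points as $w$, and $w\in\LL(P)$ means that $\pi_x<\pi_y$ whenever $x\prec y$. Hence natural posets correspond to prescribed non-inversions and reversed posets to prescribed inversions. Ascending and descending blocks correspond to disjoint unions of chains of consecutive integers.

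Exchanging two adjacent incomparable letters of a linear extension gives another linear extension. In particular, \emph{if $P$ is natural, then a letter can always be moved to the right past smaller letters}. If $P$ is reversed, it can always be moved to the left past smaller letters. We use these facts throughout.

\begin{definition}
For $n\geq4$, let $N_n$ be the poset on $[n]$ whose relations are
\[
1\prec n-1,\qquad 2\prec n-1,\qquad 2\prec n,\qquad 2\prec i\prec n-1\quad(3\leq i\leq n-2).
\]
\end{definition}

\begin{example}
The linear extensions of $N_4$ are
\[
1234,\quad 2134,\quad 1243,\quad 2143,\quad 2413.
\]
The last two are derangements, and $2/5$ is greater than $D_4/4!=3/8$.
\end{example}

\begin{proposition}\label{prop:N}
We have $|\LL(N_n)|=(n-2)!+2(n-3)!+(n-4)!$ and
\[
|\DD(N_n)|=D_{n-2}+2D_{n-3}+D_{n-4}=\frac{D_n}{n!}\,|\LL(N_n)|+\frac{(-1)^n}{n(n-2)(n-3)}.
\]
\end{proposition}

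\begin{proof}
A linear extension begins with $2$ or with $1,2$, and it ends with $n-1$ or with $n-1,n$. The letters in between come in any order, which gives the first formula.

A derangement must begin with $2$ and end with $n-1$. Delete these two letters, and rename $1$ as $2$ and $n$ as $n-1$. We obtain an arbitrary permutation of $[2,n-1]$ whose fixed points lie in $\{2,n-1\}$, and there are $D_{n-2}+2D_{n-3}+D_{n-4}$ of those.

For $r=n-2$, $n-3$ and $n-4$, the difference $D_r/r!-D_n/n!$ equals $(-1)^n(n-1)/n!$ times $1$, $-(n-1)$ and $n^2-3n+1$, respectively. The last formula now follows from
\[
(n-2)(n-3)-2(n-3)(n-1)+(n^2-3n+1)=1.\qedhere
\]
\end{proof}

\begin{example}\label{ex:eq}
Let $n\geq3$, let $2$ be below each of $3,\ldots,n$, and let there be no other relations. There are $n(n-2)!$ linear extensions, of which $D_{n-1}+D_{n-2}=D_n/(n-1)$ are derangements. The proportion is exactly $D_n/n!$, as it is for the antichain.
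\end{example}

\section{Fixed point coloured linear extensions}\label{sc:colour}

Following \cite{EFW}, we let each fixed point take one of $\lambda$ colours. Put $\lambda=1+t$ and $\exp_r(t)=\sum_{k\leq r}t^k/k!$. The number of coloured permutations of $[n]$ is $n!\exp_n(t)$, so we wish to compare $\sum_{w\in\LL(P)}\lambda^{\fix(w)}$ with $|\LL(P)|\exp_n(t)$.

As in the coloured difference tables of \cite{EFW}, we interpolate by colouring only the fixed points in the last positions. The other positions are accounted for by a truncated exponential whose length depends on the permutation. Let $\fix_j(w)$ be the number of fixed points after position $j$. Let $r_j(w)$ be the length of the longest final part of $w_1\ldots w_j$ in which all letters are at most $j$. For any poset $P$ on $[n]$ and $0\leq j\leq n$, define
\[
H_j=\sum_{w\in\LL(P)}\lambda^{\fix_j(w)}\exp_{r_j(w)}(t).
\]
Then
\begin{equation}\label{eq:ends}
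H_0=\sum_{w\in\LL(P)}\lambda^{\fix(w)},\qquad H_n=|\LL(P)|\exp_n(t).
\end{equation}

Fix $j\geq1$. We give a letter the type $\ts$, $\tf$ or $\thi$ according as it is smaller than, equal to or larger than $j$. For a word $U$ in these types, let $\langle U\rangle$ be the sum of $\lambda^{\fix_j(w)}$ over those $w\in\LL(P)$ for which the sequence of types of $w_1\ldots w_j$ ends with $U$.

\begin{lemma}\label{lm:step}
We have
\[
\begin{split}
H_j-H_{j-1}=\sum_{k\geq0}\frac{t^k}{k!}\Big(&\langle\thi\ts^k\rangle-\langle\ts^k\thi\rangle+\langle\tf\ts^k\rangle-\langle\ts^k\tf\rangle\\
&+\frac{t}{k+1}\sum_{i=0}^k\big(\langle\ts^{k-i}\tf\ts^i\rangle-\langle\ts^k\tf\rangle\big)\Big).
\end{split}
\]
\end{lemma}

\begin{proof}
The condition $r_j(w)\geq k$ says that the last $k$ types are all $\ts$, except for at most one $\tf$. Hence
\[
H_j=\sum_{k\geq0}\frac{t^k}{k!}\langle\ts^k\rangle+\sum_{k\geq0}\frac{t^{k+1}}{(k+1)!}\sum_{i=0}^k\langle\ts^{k-i}\tf\ts^i\rangle.
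\]
Only $j-1$ letters have type $\ts$, so $\langle\ts^k\rangle=\langle\ts^{k+1}\rangle+\langle\thi\ts^k\rangle+\langle\tf\ts^k\rangle$. On the other hand, splitting according to the type of $w_j$ gives
\[
H_{j-1}=\sum_{k\geq0}\frac{t^k}{k!}\big(\langle\ts^{k+1}\rangle+\langle\ts^k\thi\rangle+(1+t)\langle\ts^k\tf\rangle\big).
\]
The lemma follows by subtraction.
\end{proof}

Over all permutations of $[n]$, the mean of $\binom{\fix(w)}{k}$ is $1/k!$ for $k\leq n$.

\begin{theorem}\label{thm:moments}
Let $w$ be uniform in $\LL(P)$, and let $0\leq k\leq n$. Then
\[
\E\binom{\fix(w)}{k}\geq\frac1{k!}\quad\text{if $P$ is natural},\qquad
\E\binom{\fix(w)}{k}\leq\frac1{k!}\quad\text{if $P$ is reversed}.
\]
\end{theorem}

\begin{proof}
Let $P$ be natural. In each difference in Lemma~\ref{lm:step}, moving the letter of type $\thi$ or $\tf$ to position $j$ is an injection from the words counted by the first term to those counted by the second. It preserves $\fix_j$. Thus no coefficient of $H_j-H_{j-1}$, as a polynomial in $t$, is positive. We sum over $j$ and compare the coefficients of $t^k$ in \eqref{eq:ends}. If $P$ is reversed, the injections go the other way.
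\end{proof}

\section{An explicit formula}\label{sc:formula}

Derangements correspond to $t=-1$, where the terms of Lemma~\ref{lm:step} alternate in sign. We now describe these terms. In this section and the next, $P$ is natural.

\begin{definition}
A \emph{segment} is a triple $(w,j,k)$ with $w\in\LL(P)$ and $1\leq k<j\leq n$, such that
\begin{itemize}
\item $w$ has no fixed point after position $j$;
\item $w_j\geq j$, while $w_{j-k},\ldots,w_{j-1}$ are all smaller than $j$;
\item at least one of $w_{j-k},\ldots,w_{j-1}$ is below $w_j$.
\end{itemize}
We call $j$ the \emph{level}, $k$ the \emph{length} and $w_j$ the \emph{head}. The \emph{depth} is the least $\delta\geq1$ such that $w_{j-\delta}\prec w_j$, and the letter $w_{j-\delta}$ is the \emph{stop}.

If $w_j>j$, the segment is \emph{high} and has \emph{weight} $1/k!$. If $w_j=j$, it is \emph{fixed} and has weight $\delta/(k+1)!$. It is \emph{odd} or \emph{even} according to the parity of $k$.
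\end{definition}

The stop is the letter that the head runs into when we move it to the left. We display a segment by putting brackets around $w_{j-k}\ldots w_j$. Note that the length does not count the head.

\begin{theorem}\label{thm:formula}
Let $W_{\mathrm{odd}}$ and $W_{\mathrm{even}}$ be the total weights of the odd and the even segments. Then
\[
|\DD(P)|=\frac{D_n}{n!}\,|\LL(P)|-W_{\mathrm{odd}}+W_{\mathrm{even}}.
\]
\end{theorem}

\begin{proof}
Put $t=-1$ in Lemma~\ref{lm:step}. Then $\langle\ts^k\thi\rangle-\langle\thi\ts^k\rangle$ is the number of high segments of level $j$ and length $k$. Similarly, $\langle\ts^k\tf\rangle-\langle\ts^{k-i}\tf\ts^i\rangle$ is the number of fixed segments of level $j$, length $k$ and depth at most $i$. A high segment therefore contributes $(-1)^{k+1}/k!$ to $H_j-H_{j-1}$, and a fixed one contributes
\[
\frac{(-1)^k}{k!}\left(-1+\frac{k-\delta+1}{k+1}\right)=(-1)^{k+1}\frac{\delta}{(k+1)!}.
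\]
Now sum over $j$ and use \eqref{eq:ends}.
\end{proof}

\begin{example}
The odd segments of $N_4$ are $1[24]3$, $[1234]$ and $[2134]$, with weights $1$, $1/12$ and $1/8$. The even ones are $[124]3$, $[214]3$ and $1[234]$, with weights $1/2$, $1/2$ and $1/3$. The formula reads $2=\frac{15}{8}-\frac{29}{24}+\frac43$.
\end{example}

\section{A sharp correlation inequality}\label{sc:main}

\begin{theorem}\label{thm:main}
Let $P$ be a natural poset on $[n]$. Then
\[
\frac{|\DD(P)|}{|\LL(P)|}\leq\frac{D_n}{n!},
\]
unless $n\geq4$ is even and $P=N_n$, in which case the inequality fails.
\end{theorem}

By Proposition~\ref{prop:N} and Theorem~\ref{thm:formula}, we have to show that $W_{\mathrm{odd}}\geq W_{\mathrm{even}}$ when $P\neq N_n$. We think of the even segments as debts, to be paid by the odd ones.

There are four lemmata. The first removes a family of segments whose weights cancel. Every other even segment is then charged to an odd segment, and the second lemma shows that only one kind of odd segment can be overcharged. The third covers these deficits. The fourth pays the charges that were directed to the removed family, and this is where $N_n$ appears.

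\begin{definition}
A segment $(w,j,k)$ is \emph{initial} if
\begin{itemize}
\item $w_1\ldots w_{j-1}$ is a permutation of $[j-1]$ that begins with $2$ or with $1,2$;
\item $2$ is the only letter of $[j-1]$ below the head;
\item no letter of $[j-1]$ is above $1$.
\end{itemize}
All other segments are \emph{ordinary}.
\end{definition}

These conditions depend only on $w$ and $j$. The stop of an initial segment is $2$.

\begin{lemma}\label{lm:initial}
The odd and the even initial segments have the same total weight.
\end{lemma}

\begin{proof}
Group the initial segments by their level $j$ and by the word obtained on deleting the letter $1$. This letter is incomparable with all other letters among $w_1,\ldots,w_j$, so within a group it takes each of the positions $1,\ldots,j-1$. Position $1$ gives two segments, of lengths $j-2$ and $j-1$, both of depth $j-2$. Each of the other $j-2$ positions gives one segment, of length and depth $j-1$. For high and for fixed segments, respectively, the claim is thus
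\[
\frac1{(j-2)!}=\frac{j-1}{(j-1)!},\qquad
\frac{j-2}{(j-1)!}=\frac{(j-2)+(j-2)(j-1)}{j!}.\qedhere
\]
\end{proof}

To each ordinary even segment $(w,j,k)$, with head $x$, stop $y$ and depth $\delta$, we assign a segment of length $k-1$, its \emph{target}.
\begin{itemize}
\item[(A)] If $\delta<k$, the target is $(w,j,k-1)$.
\item[(B)] If $\delta=k$ and $y=j-1$, move $y$ to position $j-1$. It passes only smaller letters. The target has the new word, level $j$ and depth $1$.
\item[(C)] If $\delta=k$ and $y<j-1$, let $c=j-1$ if this letter lies between $y$ and $x$, and let $c=w_{j-1}$ otherwise. Move $c$ to position $j$. It passes only smaller letters and $x$, and $c\parallel x$. No fixed point is created at position $j$, and the $k-1$ letters now preceding $x$ are smaller than $j-1$. The target has the new word and level $j-1$. It is high and has depth $k-1$.
\end{itemize}
We call the even segment an A-, B- or C-\emph{source} of its target. Reading the rules backwards, we find the possible sources of an odd segment $T=(w,j,k)$ with head $x$, stop $y$ and depth $\delta$.
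\begin{itemize}
\item There is at most one A-source. It requires that the bracket is immediately preceded by a letter smaller than $j$. Its weight is $1/(k+1)!$ if $T$ is high, and $\delta/(k+2)!$ if $T$ is fixed.
\item There is at most one B-source. It requires that $\delta=1$, that $y=j-1$, and that $y$ is immediately preceded by $k$ letters which are smaller than $j$ and incomparable with both $x$ and $y$. Its weight is $1/(k+1)!$ if $T$ is high, and $(k+1)/(k+2)!$ if $T$ is fixed.
\item There are at most $k$ C-sources. They require that $T$ is high, that $\delta=k$, and that $x$ is followed by a letter $c\leq j$ with $c\parallel x$. Each arises by moving $c$ to the left past $x$ and $i$ further letters, where $0\leq i<k$. If $i>0$, then $c=j$ and $c$ is incomparable with these $i$ letters. Each has weight $1/(k+1)!$ if $x>j+1$, and $(k+1)/(k+2)!$ if $x=j+1$.
\end{itemize}

The \emph{reserve} of an ordinary odd segment is its weight minus the weights of its sources. The segment is \emph{critical} if its reserve is negative.

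\begin{lemma}\label{lm:critical}
A critical segment is high, has length $1$ and level $j\geq4$, and has the form
\[
\ldots a\,z\,[y\,x]\,c\ldots,
\]
where
\[
y=j-1,\quad z<y,\quad z\parallel y,\quad z\parallel x,\quad c\leq j,\quad c\parallel x.
\]
Its reserve is $-1/3$ if $x=j+1$, and $-1/2$ if $x>j+1$.
\end{lemma}

\begin{proof}
The sources of a fixed segment weigh at most $\delta/(k+2)!$ if $\delta>1$, and at most $(k+2)/(k+2)!$ if $\delta=1$. So a fixed segment is not critical.

A high segment can afford $k+1$ sources. For $k\geq3$ it cannot have both B-sources and C-sources, so it has at most $k+1$. A critical segment therefore has length $1$ and one source of each kind, which gives the stated conditions and reserves. If $j=3$, then $z=1$ and $y=2$, and the segment is initial. Hence $j\geq4$, and there is a letter $a$ before $z$.
\end{proof}

The list of sources also gives lower bounds for the reserves of short ordinary segments. Call a segment of length $1$ \emph{exposed} if its bracket is immediately preceded by a letter that is at least as large as its level. Then
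\begin{equation}\label{eq:one}
\begin{split}
&\text{an exposed segment has reserve at least $1/2$;}\\
&\text{a fixed segment of length $1$ with no B-source has reserve at least $1/3$.}
\end{split}
\end{equation}
For length $3$ we count in \emph{units} of $1/24$. If $\gamma$ is the weight of the C-sources in units, then the reserve is at least as follows.
\begin{equation}\label{eq:three}
\begin{array}{l|cccc}
 &\delta=1&\delta=1\text{, no B-source}&\delta=2&\delta=3\\ \hline
\text{high}&2&3&3&3-\gamma\\
\text{fixed}&0&4/5&8/5&12/5
\end{array}
\end{equation}

\begin{lemma}\label{lm:cover}
The deficits of all critical segments can be covered from the reserves of other ordinary odd segments, in such a way that
\begin{itemize}
\item[(a)] every contributing segment of length $1$ is high and has level at least $4$;
\item[(b)] every contributing segment of length $3$ contains a letter $y\geq3$ that is below its head;
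\item[(c)] a high segment of length $3$ and depth $1$, whose stop is one less than its level, contributes at most $7/5$ units.
\end{itemize}
\end{lemma}

\begin{proof}
Take a critical segment as in Lemma~\ref{lm:critical}. If $a\geq j$, we exchange $a$ and $z$ and use the exposed segment $\ldots z\,a\,[y\,x]\,c\ldots$. It is ordinary, since $y\geq3$. Its reserve suffices by \eqref{eq:one}, and it determines the critical segment.

Now let $a<j$. Let $d$ and $u$ be the two letters after $c$, as far as they exist. We draw on the segments below, in which the letters not shown keep their positions. Each one will be used only under conditions that make it a segment. All of them are ordinary, since $y\geq3$ is below the head.
\[
\begin{array}{llc@{\qquad\quad}llc}
 & &\text{level}& & &\text{level}\\
T_1&[a\,z\,y\,x]\,c\,d\,u&j&T_6&[a\,z\,y\,c]\,x\,d\,u&j\\
T_2&[a\,y\,z\,x]\,c\,d\,u&j&T_7&[a\,y\,z\,c]\,x\,d\,u&j\\
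T_3&a\,[z\,y\,c\,x]\,d\,u&j+1&T_8&a\,z\,[y\,c\,d\,x]\,u&j+2\\
T_4&a\,[y\,z\,c\,x]\,d\,u&j+1&T_9&a\,z\,[y\,d\,c\,x]\,u&j+2\\
T_5&a\,[z\,c\,y\,x]\,d\,u&j+1&T_{10}&[a\,y\,z\,x]\,u\,c\,d&j
\end{array}
\]
The first four are always segments, of depths $1,2,2,3$.

If $x=j+1$, we need $8$ units. Here $T_3$ and $T_4$ are fixed. By \eqref{eq:three} we may take $1$, $3$, $8/5$ and $12/5$ units from $T_1,T_2,T_3,T_4$.

If $x>j+1$, we need $12$ units. We take $7/5$ from $T_1$, and $3$ from each of $T_2$ and $T_3$. It remains to find $8/5+3$ units.

\emph{Finding $8/5$ units.} If $c\parallel y$, we take them from $T_5$. Otherwise $y\prec c$, so $c=j$. Then $T_6$ and $T_7$ are fixed segments, because $x$ is not a fixed point at position $j+1$. If $z\parallel c$, then $T_7$ has depth $2$ and gives $8/5$ units. If $z\prec c$, then both have depth $1$ and neither has a B-source. For $T_6$ the reason is that $z$ is below the head, and for $T_7$ that the stop is $z\neq j-1$. Each gives $4/5$ units.

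\emph{Finding $3$ units.} If $T_4$ has no C-source, we take them from $T_4$. Otherwise $d$ exists, $d\leq j+1$ and $d\parallel x$, so $T_8$ is a segment of depth $3$. There are three cases.
\begin{itemize}
\item Suppose that $x=j+2$. The C-sources of $T_4$ weigh $4/5$ units each, so $T_4$ gives $3/5$ units. The fixed segment $T_8$ gives $12/5$.
\item Suppose that $x>j+2$, and that $u=j+2$ is incomparable with both $c$ and $d$. Then the word of $T_{10}$ is a linear extension, in which none of $u,c,d$ is a fixed point. So $T_{10}$ is a high segment of depth $2$, and gives $3$ units.
\item Suppose that $x>j+2$, and that $u$ is absent or is not as in the previous case. Then $T_8$ has at most two C-sources. If $T_4$ has just one, we take $2$ units from $T_4$ and $1$ from $T_8$. If $T_4$ has more than one, then $d=j+1$ and $d\parallel c$, so $T_9$ is a segment too, with at most two C-sources. Two C-sources of $T_8$ would force $u=j+2$ and $u\parallel d$, and two of $T_9$ would force $u=j+2$ and $u\parallel c$. Hence they have at most three C-sources together, and they give $6-3=3$ units.
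\end{itemize}

We must check that no segment is used twice. Associate with a segment the pair consisting of its depth and its level minus its stop. The segments that we have used are distributed as follows.
\[
\begin{array}{l|cccccc}
 &(1,1)&(1,\geq2)&(2,1)&(2,2)&(3,2)&(3,3)\\ \hline
\text{high}&T_1&T_5&T_2,\ T_{10}&T_3&T_4&T_8,\ T_9\\
\text{fixed}&T_6&T_7&T_7&T_3&T_4&T_8
\end{array}
\]
The letter after the head exceeds the level in $T_{10}$ but not in $T_2$. The letter after the stop is one less than the level in $T_9$ but not in $T_8$. Thus a segment determines the role $T_i$ in which it is used. Undoing the rearrangement, we recover the critical segment.

Properties (a) and (b) hold by construction. The segments in (c) are used only in the role $T_1$.
\end{proof}

We have now paid for all even segments whose targets are ordinary. An ordinary even segment whose target is initial will be called \emph{stray}.

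\begin{lemma}\label{lm:stray}
If $P\neq N_n$, then the stray segments can be paid for from the reserves that remain after Lemma~\ref{lm:cover}.
\end{lemma}

\begin{proof}
We first identify the stray segments. Rule (A) changes neither the word nor the level, so it gives none. An initial target under rule (B) would have stop $2$ and level $3$. It would be $1[2\,x]\ldots$, and the source $[2\,1\,x]\ldots$ would be initial as well.

Consider then a C-source of an initial segment of level $j$. The letter $c\leq j$ that follows the head of the target must be $j$. The source satisfies the first two conditions for being initial, so it violates the third, and $1\prec j$. Hence $j=q$, where $q$ is the smallest letter above $1$. We may assume that this letter exists and that $q\geq3$.

The word of the target thus consists of a permutation of $[q-1]$, a head $x>q$, the letter $q$, and a final part $v$ that contains no fixed point. Let $\sigma$ be the order in which $2,\ldots,q-1$ appear; it begins with $2$. We group the stray segments by $(\sigma,x,v)$.

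If $q$ is odd, a group has one target, of length $q-2$, with at most $q-2$ sources. If $q$ is even, it has at most $q-2$ targets, of length and depth $q-1$, with at most $q-1$ sources each. In both cases
\begin{equation}\label{eq:group}
\text{the weight of a group is at most }\frac{q-2}{(q-1)!}.
\end{equation}

\emph{Groups with $x>q+1$.} We use the fixed segment $\sigma\,[1\,q]\,x\,v$. Its stop is $1$, so it is ordinary and has no B-source. By \eqref{eq:one} and Lemma~\ref{lm:cover}(a), it has at least $1/3$ left. This covers \eqref{eq:group} if $q\geq4$.

If $q=3$ we need another $1/6$, and we use the high segment $[1\,2\,3\,x]\,v$ of depth $2$. It is ordinary since $1\prec3$, and it has no sources. Since $3\parallel x$, it has contributed nothing, by Lemma~\ref{lm:cover}(b). Different groups use different segments.

\emph{Groups with $x=q+1$.} Suppose that there are such groups. Put $m=q+1\geq4$, and let $K$ be the restriction of $P$ to $[m]$. In $K$, the only letter above $1$ is $m-1$, and the only letter below $m$ is $2$. Fix a final part $v$ that occurs. It is a permutation of $[m+1,n]$, and any linear extension of $K$ followed by $v$ lies in $\LL(P)$.

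Let $S$ be the total weight of the groups with $x=m$ and this $v$. Then
\[
S\leq1/3.
\]
Indeed, if $q=3$ the only stray segment is $1[234]\,v$, of weight $1/3$. If $q\geq4$, there are at most $(q-3)!$ choices of $\sigma$, and \eqref{eq:group} gives $S\leq1/(q-1)$.

Let $M=[3,m-2]$, and write $\overrightarrow{X}$ for the increasing word on a set $X$. We use the first of the following cases that applies. In each of (i)--(v) we exhibit an ordinary segment of length $1$ that is fixed or has level $3$. It has contributed nothing, by Lemma~\ref{lm:cover}(a), and it pays for $S$ by \eqref{eq:one}.

\begin{itemize}
\item[(i)] Some $i\in M$ is not above $2$. The smallest such $i$ is minimal in $K$. We use the exposed segment
\[
i\ [2\ \ m]\ 1\ \overrightarrow{[3,m-1]\setminus\{i\}}\ v.
\]
Each letter $\ell$ of the increasing part is in position $\ell+1$ or $\ell+2$, so it is not a fixed point.

\item[(ii)] Some $i\in M$ is not below $m-1$. The largest such $i$ is maximal in $K$. We use the exposed fixed segment
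\[
\overrightarrow{[2,m-2]\setminus\{i\}}\ m\ [1\ \ m-1]\ i\ v.
\]

\item[(iii)] There are $i\prec i'$ in $M$. Choose $i'$ as small as possible, so that no letter smaller than $i'$ is above $i$. We use the exposed fixed segment
\[
\overrightarrow{[2,i'-1]\setminus\{i\}}\ m\ [i\ \ i']\ 1\ \overrightarrow{[i'+1,m-1]}\ v.
\]

\item[(iv)] We have $m=4$ and $2\parallel3$. We use the fixed segment $1\,3\,[2\,4]\,v$. It is ordinary since $1\prec3$, and it has no B-source since its stop is not $3$.
\end{itemize}
If none of these applies, then $K=N_m$. Since $P\neq N_n$, the word $v$ is not empty. Write $v=b\,v'$, where $b$ is a letter. As $b$ is not a fixed point, $b\geq m+2$.
\begin{itemize}
\item[(v)] We have $b\parallel m$. We use the fixed segment
\[
1\,2\ldots(m-3)\ [m-2\ \ m-1]\ b\ m\ v'.
\]
It is ordinary since $1\prec m-1$, and it has no B-source since $m-3\prec m-1$.

\item[(vi)] We have $m\prec b$. Every linear extension of $N_m$ that ends with $m$, followed by $v$, gives an ordinary high segment of level $m+1$, length $3$ and depth $1$, with stop $m$. By \eqref{eq:three} and Lemma~\ref{lm:cover}(c), it has at least $3/5$ units left, and at least $8/5$ if it has no B-source.

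Let $m\geq5$. There are at least three such segments, since $1$ can be placed in any of the first three positions. They give $9/5$ units. In $N_m$ all letters smaller than $q$ are below $q$, so each target has only one stray source, and this source is fixed. There are $(m-4)!$ choices of $\sigma$, and hence
\[
\begin{aligned}
S&\leq(m-4)!\,\frac{m-2}{(m-1)!}=\frac1{(m-1)(m-3)}&&\text{if $m$ is even},\\
S&\leq(m-4)!\,(m-3)\,\frac{m-1}{m!}=\frac1{m(m-2)}&&\text{if $m$ is odd}.
\end{aligned}
\]
In both cases $S\leq1/15$, which is $8/5$ units.

Let $m=4$, so that we need $8$ units. The segments $1[2\,3\,4\,b]\,v'$ and $2[1\,3\,4\,b]\,v'$ have no B-source, since $2\prec4$. They give $8/5$ units each. The fixed segments $[1234]\,v$ and $[2134]\,v$ are ordinary and have no sources, and by Lemma~\ref{lm:cover}(b) they have contributed nothing. They give $2$ and $3$ units. The total is $41/5>8$.
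\end{itemize}

Each segment used in (i)--(vi) determines $v$. None of them was used for a group with $x>q+1$. Indeed, those groups used unexposed segments of length $1$ with stop $1$, and high segments of length $3$ and level $4$. Neither kind occurs in (i)--(vi).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $P=N_n$, the statement follows from Proposition~\ref{prop:N}. Let $P\neq N_n$. By Lemma~\ref{lm:initial}, the difference $W_{\mathrm{odd}}-W_{\mathrm{even}}$ is the sum of the reserves of the ordinary odd segments, minus the total weight of the stray segments. By Lemmas~\ref{lm:cover} and~\ref{lm:stray}, this is nonnegative. Theorem~\ref{thm:formula} gives the inequality.
\end{proof}

\section{Two consequences}\label{sc:cons}

The classical description of $D_n$ extends to an inequality for all natural posets, with no exceptions.

\begin{corollary}
If $P$ is a natural poset on $[n]$, $n\geq1$, then $|\DD(P)|$ is at most the nearest integer to $|\LL(P)|/\re$.
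\end{corollary}

\begin{proof}
We have $D_n/n!<1/\re+1/(n+1)!$ and $|\LL(P)|\leq n!$. Outside the exceptional cases, Theorem~\ref{thm:main} therefore gives $|\DD(P)|<|\LL(P)|/\re+1/(n+1)$. In the exceptional cases $n\geq4$, and by Proposition~\ref{prop:N} we have to add at most $1/8$. In all cases $|\DD(P)|<|\LL(P)|/\re+1/2$.
\end{proof}

By Theorem~\ref{thm:main}, the largest proportion of derangements over all natural posets on $[n]$ is
\[
\mu_n=\begin{cases}
\dfrac{D_{n-2}+2D_{n-3}+D_{n-4}}{(n-2)!+2(n-3)!+(n-4)!}&\text{if $n\geq4$ is even},\\[2.5ex]
D_n/n!&\text{otherwise}.
\end{cases}
\]
Proposition~\ref{prop:N} shows that $\mu_n=1/\re+O(1/(n+1)!)$. The same bound holds when inversions are penalised instead of forbidden.

\begin{corollary}
Let $0\leq q_{ij}\leq1$ for $1\leq i<j\leq n$. Choose a permutation $\pi$ with probability proportional to the product of $q_{ij}$ over its inversions $(i,j)$. Then $\pi$ is a derangement with probability at most $\mu_n$.
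\end{corollary}

\begin{proof}
Select each pair $i<j$ independently with probability $1-q_{ij}$, and let $P$ be the natural poset generated by the selected pairs. The product attached to $\pi$ is the probability that $\pi^{-1}\in\LL(P)$. Hence the probability of a derangement is $\E|\DD(P)|/\E|\LL(P)|\leq\mu_n$.
\end{proof}

When all $q_{ij}$ are equal, this is the Mallows distribution.

\section{Prescribed inversions}\label{sc:inv}

For reversed posets, Theorem~\ref{thm:moments} holds without any restriction, but a lower bound for derangements needs a hypothesis. If $n$ is odd and the middle letter is comparable with all others, then that letter is always a fixed point. We show that the positive correlation of \cite{EFW} persists asymptotically when no letter has many letters below it.

We need a special case of Fishburn's inequality \cite{Fis}; see also \cite[Theorem~1.1]{CP}. If $x$ and $y$ are distinct maximal elements of a finite poset $I$, then
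\begin{equation}\label{eq:fishburn}
|\LL(I)|\cdot|\LL(I\setminus\{x,y\})|\geq|\LL(I\setminus\{x\})|\cdot|\LL(I\setminus\{y\})|.
\end{equation}

\begin{theorem}\label{thm:reversed}
Let $P$ be a reversed poset on $[n]$, and let $\Delta=\max_x|\{y:y\preceq x\}|$. Then
\[
\frac{|\DD(P)|}{|\LL(P)|}\geq\frac1\re-\frac{2\Delta}{n}\left(1+\log\frac n\Delta\right).
\]
\end{theorem}

\begin{proof}
Let $w$ be uniform in $\LL(P)$. We write $\Prob_j$ and $\E_j$ for probability and expectation given $w_{j+1},\ldots,w_n$. Under this conditioning, $w_1\ldots w_j$ is a uniform linear extension of the remaining letters. Put
\[
p_j=\Prob_j(w_j=j),\qquad \rho_j=\Prob_j(w_j\leq j),\qquad\rho_0=0.
\]
If $w_{j-1}<j\leq w_j$, these two letters can be exchanged. Therefore
\begin{equation}\label{eq:drift}
\E_j\,\rho_{j-1}\leq\Prob_j(w_j<j)=\rho_j-p_j.
\end{equation}
By \eqref{eq:fishburn}, we have $\Prob_j(w_{j-1}=y,\ w_j=j)\geq p_j\,\Prob_j(w_j=y)$ for each $y<j$. Summing over $y$ and subtracting from \eqref{eq:drift}, we get
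\[
\E_j\big(\mathbf 1_{w_j\neq j}\,\rho_{j-1}\big)\leq(1-p_j)(\rho_j-p_j).
\]
Jensen's inequality now gives
\[
\E_j\big(\mathbf 1_{w_j\neq j}\,\re^{-\rho_{j-1}}\big)\geq(1-p_j)\re^{p_j-\rho_j}\geq\re^{-\rho_j}-p_j^2.
\]
The variable $\mathbf 1_{\fix_j(w)=0}\,\re^{-\rho_j}$ equals $1/\re$ for $j=n$, and it is the indicator of a derangement for $j=0$. It follows that
\[
\frac{|\DD(P)|}{|\LL(P)|}\geq\frac1\re-\sum_{j=1}^n\E\,p_j^2.
\]

To bound the sum, let $X=\{y:y\preceq j\}$. If $w_i\notin X$ and $w_{i+1}\in X$, the two letters can be exchanged. So $\Prob_j(w_i\in X)$ is nonincreasing in $i\in[j]$, and $p_j\leq\min(1,\Delta/j)$.

Similarly, $\Prob(w_i\leq m)$ is nondecreasing in $i\in[n]$, with sum $m$. Together with \eqref{eq:drift}, this shows that for every $m\in[n]$,
\[
\sum_{j\leq m}\E\,p_j\leq\Prob(w_m\leq m)\leq\min\left(1,\frac m{n-m+1}\right)\leq\frac{2m}n.
\]
Summation by parts gives
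\[
\sum_{j=1}^n\E\,p_j^2\leq\frac2n\sum_{j=1}^n\min\left(1,\frac\Delta j\right)\leq\frac{2\Delta}n\left(1+\log\frac n\Delta\right).\qedhere
\]
\end{proof}

\section{Open problems}

Long descending blocks are not covered by Theorem~\ref{thm:reversed}, although by \cite{EFW} they satisfy its conclusion with one exception. This suggests that the only obstruction is a letter that is too likely to be fixed.

\begin{problem}
Let $P_n$ be reversed posets for which $\max_j\Prob(w_j=j)\to0$. Is it true that $\liminf|\DD(P_n)|/|\LL(P_n)|\geq1/\re$?
\end{problem}

The linear extensions of a natural poset form a lower ideal in the weak order. Theorem~\ref{thm:main} does not extend to all such ideals, even asymptotically. The $321$-avoiding permutations form one. Their derangements are counted by the Fine numbers \cite{RSZ}, so the proportion tends to $4/9$.

\begin{problem}
Find the largest proportion of derangements in a lower ideal of the weak order on the permutations of $[n]$.
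\end{problem}

For descent classes, \cite{GR} treats cycles of all lengths, while our method deals only with fixed points.

\begin{problem}
Find analogues of Theorems~\ref{thm:moments} and~\ref{thm:main} for longer cycles.
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS} A.~Ayyer, S.~Klee and A.~Schilling, Combinatorial Markov chains on linear extensions, \emph{J. Algebraic Combin.} 39 (2014); arXiv:1205.7074.

\bibitem{CP} S.~H.~Chan and I.~Pak, Correlation inequalities for linear extensions, arXiv:2211.16637.

\bibitem{CPsurvey} S.~H.~Chan and I.~Pak, Linear extensions of finite posets, arXiv:2311.02743.

\bibitem{DW} J.~D\'esarm\'enien and M.~L.~Wachs, Descent classes of permutations with a given number of fixed points, \emph{J. Combin. Theory Ser. A} 64 (1993), 311--328.

\bibitem{EFW} N.~Eriksen, R.~Freij and J.~W\"astlund, Enumeration of derangements with descents in prescribed positions, \emph{Electron. J. Combin.} 16 (2009); arXiv:0811.1925.

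\bibitem{Fis} P.~C.~Fishburn, A correlational inequality for linear extensions of a poset, \emph{Order} 1 (1984), 127--137.

\bibitem{GR} I.~M.~Gessel and C.~Reutenauer, Counting permutations with given cycle structure and descent set, \emph{J. Combin. Theory Ser. A} 64 (1993), 189--215.

\bibitem{HX} G.-N.~Han and G.~Xin, Permutations with extremal number of fixed points, \emph{J. Combin. Theory Ser. A} 116 (2009); arXiv:0706.1738.

\bibitem{HMV} J.~He, T.~M\"uller and T.~Verstraaten, Cycles in Mallows random permutations, arXiv:2201.11610.

\bibitem{Muk} S.~Mukherjee, Fixed points and cycle structure of random permutations, arXiv:1509.04552.

\bibitem{Pin} R.~G.~Pinsky, The inversion statistic in derangements and in other permutations with a prescribed number of fixed points, arXiv:2505.02058.

\bibitem{RSZ} A.~Robertson, D.~Saracino and D.~Zeilberger, Refined restricted permutations, \emph{Ann. Comb.} 6 (2002), 427--444.

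\bibitem{Ste} J.~Steinhardt, Permutations with ascending and descending blocks, \emph{Electron. J. Combin.} 17 (2010); arXiv:0908.4347.

\end{thebibliography}
\end{document}
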